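\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Ih}{I$_{\rm h}$}
\begin{document}

\title{Ice XII from hexagonal ice at the least cost in hydrogen bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compression of cold hexagonal ice can yield ice~XII, and it has been argued
that this requires a rebuilt hydrogen bond network and highly mobile
molecules. We prove how much rebuilding, and which kind of mobility, is
needed. On any route at least $5/24$ of the bonds are lost. For collapses
that turn an $a$ axis of ice~\Ih\ into the $c$ axis of ice~XII the minimum
is exactly $7/24$, whatever the size of the unit cell. It is attained by an
explicit rearrangement in which, apart from a homogeneous strain, every
molecule moves by less than 2\,\AA. A suitably proton-ordered crystal
undergoes this rearrangement without defects. In a disordered crystal any
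prescribed rearrangement must either set more than one molecule in twelve
free to rotate, or disturb the protons on a finite fraction of the bonds.
All results are analytical.
\end{abstract}

\maketitle

Few solids respond to pressure in as many ways as ice. The metastable phase
XII was first crystallized from the liquid \cite{lobban,okeeffe}. Koza et
al.\ \cite{koza1,koza2} then showed that the same structure appears, in
competition with high-density amorphous ice (HDA), when hexagonal ice~\Ih\
is compressed at temperatures as low as 77\,K. They concluded that the bond
network has to be rebuilt, and that a mechanical instability \cite{tse}
cannot do this unless the molecules become highly mobile. Later evidence
points both ways. Kohl et al.\ \cite{kohl} found that ice~XII forms by way
of HDA and attributed this to shock heating, and it can also be made by
warming HDA under pressure \cite{loerting}. On the other hand, Mochizuki
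\cite{mochizuki} has reported simulations in which proton-ordered forms of
ice~I escape amorphization and turn into ordered ices IV and XII.

What is lacking is a statement that holds for all mechanisms. For ice~IV
one particular collapse is known, which breaks a quarter of the bonds
\cite{engelhardt,shephard,salzmann}. Ranking transformations by the bonds
they break is an established idea \cite{stevanovic,blatov,schwalbe}, but a
search through finitely many cells, like a simulation, yields only
examples. To our knowledge neither a lower bound nor a provably optimal
rearrangement has been given for ice~\Ih\ $\to$ XII.

In this letter we replace the qualitative conclusion of Ref.~\cite{koza2}
by three theorems. The first bounds the loss of bonds on every route,
including routes through HDA or the melt. The second gives the exact
minimum for a natural class of mechanical collapses, and shows that the
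oxygen lattices can be converted without diffusion. The third shows that
proton disorder makes rotational mobility indispensable. We report no
measurement or simulation. The only input is the two crystal structures.

Both networks are described as arrays of parallel columns. In ice~\Ih\ the
columns run along a basal lattice vector ${\bf a}_{\rm h}$ and are labeled
by integers $(m,r)$. A column contains the molecules $(m,r,t)$ with
$t\equiv0 \pmod 8$ if $m\equiv0,3\pmod 4$, and with $t\equiv4\pmod 8$
otherwise. There are three kinds of bonds,
\begin{equation}
\begin{array}{lll}
\text{zigzag bonds:}& (m,r,t)-(m+1,r,t\pm4),& m\text{ even},\\
\text{links:}& (m,r,t)-(m+1,r,t),& m\text{ odd},\\
\text{rungs:}& (m,r,t)-(m,r+1,t),& m+r\text{ even}.
\end{array}
\label{ih}
\end{equation}
The first two kinds form the basal layers, and the rungs are parallel to
the hexagonal axis. The ideal oxygen positions are
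$(\sqrt3a_{\rm h}m'/4,\,c_{\rm h}r'/2,\,a_{\rm h}t/8)$, where $m'=m$ for
even $m$, $m'=m-1/3$ for odd $m$, and $r'=r+(-1)^{m+r}/8$. We use
$a_{\rm h}=4.50$\,\AA\ and $c_{\rm h}=7.32$\,\AA. Seen along the columns
the network is a honeycomb. Per period, each column has two bonds to one
neighbor, which we call its \emph{partner}, and one bond to each of the
other two.

Ice~XII has space group I$\bar4$2d, with $a=8.2816$\,\AA,
$c=4.0361$\,\AA, O(1) at the origin and O(2) at $(0.36464,1/4,1/8)$
\cite{koza2}. Its columns run along ${\bf c}$. We label sites by $(i,j,z)$
in units of $(a/4,a/4,c/8)$. The O(1) columns have $i$ and $j$ even and
form a square grid, with $z\equiv0,6,4,2\pmod 8$ for
$(i,j)\equiv(0,0),(2,0),(2,2),(0,2)\pmod 4$. The O(1) site $(i,j,z)$ is
bonded to the four O(2) sites
\begin{equation}
(i\pm1,\,j,\,z+3s),\quad (i,\,j\pm1,\,z-3s),\qquad s=(-1)^{(i+j)/2}.
\label{xii}
\end{equation}
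Thus each side of the grid carries one O(2) column. The remaining bonds
form one zigzag chain in each square, with steps $\Delta z=\pm4$. In the
square with center $(i,j)$ the chain joins the columns
\begin{equation}
(i\pm1,j)\ \text{ if } i\equiv j \!\!\pmod 4,\qquad
(i,j\pm1)\ \text{ otherwise}.
\label{chain}
\end{equation}
The true position of an O(2) column is shifted from its label by $0.5414$
towards the center of the square containing its chain. In projection every
square is cut into two pentagons, which gives the Cairo tiling. For every
three columns it has five edges and two pentagons.

A \emph{correspondence} $\phi$ is a one-to-one map of the molecules of
ice~\Ih\ onto the sites of ice~XII. A bond of ice~\Ih\ is \emph{retained}
if its molecules are mapped to bonded sites, and \emph{lost} otherwise.
The other bonds of ice~XII are \emph{new}. Let $f$ be the lost fraction of
the bonds in the block $|m|,|r|,|t|\le L$, in the lower limit
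$L\to\infty$. Every complete transformation defines a correspondence, and
it breaks at least the lost bonds, whatever its intermediate states.

\medskip\noindent
{\bf Theorem 1.} \emph{Every correspondence has $f\ge5/24$.}
\medskip

The proof starts from the known absence of six-membered rings in ice~XII
\cite{lobban,okeeffe,herrero}, which is quickly verified. Such a ring would
contain one, two or three O(1) sites, separated by runs of O(2) sites along
chains. One is impossible, because the four neighbors of an O(1) site lie
on different chains. Three would give a closed walk of three steps on the
square grid. If there are two, the runs lie in different squares, so the
O(1) sites are in the same column or at the ends of a common side. In the
first case each run has at least three sites. In the second, one run is odd
and the other even. Neither gives a ring of six.

Hence every hexagon of ice~\Ih\ loses a bond. Suppose that $x$ rungs and
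$y$ basal bonds are lost in a block of $N$ molecules, and omit surface
terms. The layers contain $N/2$ hexagons and each basal bond lies in two of
them, so $2y\ge N/2$. Next, each molecule faces a molecule of the adjacent
layer on the side opposite to its rung. The two are joined by three
disjoint paths of the form basal bond, rung, basal bond. Any two of these
paths make a hexagon, so the cage formed by the three loses at least two
bonds. There are $N/2$ cages. Each rung lies in three of them and each
basal bond in two, so $3x+2y\ge N$. Together these give
$3(x+y)\ge N+N/4$. At least $5N/12$ of the $2N$ bonds are therefore lost,
which proves Theorem~1.

We now turn to mechanical collapse. Call a correspondence \emph{axial} if,
in terms of the oxygen positions ${\bf x}$,
\begin{equation}
\phi({\bf x})=F{\bf x}+{\bf u}({\bf x}),\qquad
{\bf u}({\bf x}+{\bf a}_{\rm h})={\bf u}({\bf x}),\qquad
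F{\bf a}_{\rm h}=\pm{\bf c},
\label{axial}
\end{equation}
where $F$ is an invertible matrix and ${\bf u}$ is bounded. No periodicity
across the columns is assumed. The first two conditions describe a
homogeneous strain together with any frozen phonons whose wave vectors are
perpendicular to ${\bf a}_{\rm h}$. This includes the reciprocal [100]
direction, along which a transverse branch softens under pressure
\cite{straessle}. These conditions force $F{\bf a}_{\rm h}$ to be a lattice
vector of ice~XII. After $\pm{\bf c}$ the shortest one measures 6.19\,\AA,
so the third condition is automatic unless the axis is stretched by more
than 37\%.

\medskip\noindent
{\bf Theorem 2.} \emph{Every axial correspondence has $f\ge7/24$. The axial
correspondence of Table~\ref{tab1} has $f=7/24$.}
\medskip

An axial correspondence maps columns onto columns, so we may count bonds
per period. Take the $n$ columns with $|m|,|r|\le L$. Up to $O(L)$ columns
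their images fill a parallelogram, and we omit $O(L)$ terms below. Of the
$2n$ bonds let $R$ be retained. Let $K$ be the graph in which two columns
are joined if they retain at least one bond. Suppose that it has $E$ edges
in the block, $k$ of which retain two bonds. Then $R=E+k$.

The graph $K$ is a subgraph of the honeycomb, so it has no odd cycle. It
has no cycle of length eight either. Indeed, a cycle in the honeycomb uses
each of the three edge directions equally often in both senses, and never
twice in succession. With eight steps one direction would occur at every
second step. These steps would all start on the same sublattice and so have
the same sense.

Now view $K$ as a subgraph of the Cairo tiling, and merge pentagons across
all edges that are missing from $K$. The outline of a finite merged region
is a union of edge-disjoint cycles of $K$. For one or three pentagons its
total length would be odd, and for two it would be a cycle of length eight.
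Every region thus contains $q\ge4$ pentagons, and joining them takes at
least $q-1\ge3q/4$ missing edges. Only $O(L)$ smaller pieces are created by
cutting the regions at the boundary of the parallelogram. There are $2n/3$
pentagons, so at least $n/2$ of the $5n/3$ edges are missing. This gives
$E\le7n/6$, or
\begin{equation}
R\le \tfrac76\,n+k .
\label{first}
\end{equation}

A second count penalizes large $k$. The $2n/3$ O(2) columns form $n/3$
chains. Exactly $k$ of these retain both bonds, so at most $n/3+k$ of the
O(2)--O(2) bonds are retained. The $2k$ columns in those chains are
partners of one another in ice~\Ih. All other retained bonds have one end
in one of the $n/3$ O(1) columns. Such a column can retain its link and its
rung. By Eq.~(\ref{xii}) it can retain at most one zigzag bond, and only if
its partner becomes an O(2) column. Only $2n/3-2k$ such partners are
available. Therefore
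\begin{equation}
R\le\left(\tfrac13n+k\right)+\tfrac23n+\left(\tfrac23n-2k\right)
=\tfrac53\,n-k .
\label{second}
\end{equation}
Adding (\ref{first}) and (\ref{second}) eliminates $k$ and gives
$R\le17n/12$, which is $f\ge7/24$. We used only the honeycomb projection
and the partners, so this bound also holds for cubic and
stacking-disordered ice~I.

To attain the bound, write $A_m$ for the column $(m,0)$ and $B_m$ for
$(m,1)$, with $0\le m\le5$. Table~\ref{tab1} assigns numbers $(i,j;w)$ to
each of them. We send the molecule $(m,r,t)$ to the site $(i,j,t+w)$, whose
height lies in the correct class modulo 8 in all twelve cases. The map is
extended to the whole crystal by the following correspondence of lattice
translations:
\begin{equation}
(4,2,0)\to(-4,4,0),\qquad (6,0,4)\to(-2,6,12),\qquad (0,0,8)\to(0,0,8).
\label{lattice}
\end{equation}
The twelve columns represent all columns of ice~\Ih\ modulo the
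translations on the left. Modulo those on the right, a column of ice~XII is
characterized by $i \bmod 2$ and $(j-i)\bmod 8$. Since $i$ and $j$ are not
both odd there are twelve classes, and each occurs once in
Table~\ref{tab1}. The map is thus an axial correspondence.
Table~\ref{tab2} lists the 24 bonds of one cell and compares their images
with Eqs.~(\ref{xii}) and (\ref{chain}). Exactly 17 are retained, which
completes the proof of Theorem~2.

In this rearrangement every molecule retains at least two bonds. According
to (\ref{lattice}) its homogeneous part is
\begin{equation}
F:\ (m',r',t)\mapsto
\Bigl(-\frac{m'+4r'}{3},\ m',\ t+\frac{4m'-8r'}{3}\Bigr).
\label{strain}
\end{equation}
In physical units this has principal stretches 0.57, 1.02 and 1.23, and a
volume ratio of 0.72. The remaining displacements are given in
Table~\ref{tab1}. All are below 2\,\AA, well short of the O--O distance of
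2.8\,\AA. The oxygen lattices alone therefore give no reason to invoke
diffusion.

The protons are a different matter. Draw each bond as an arrow from donor
to acceptor. A proton configuration of ice~\Ih\ has two arrows entering and
two leaving every molecule. In the product each intact molecule places its
protons on two of its four bonds. Call a bond of the product
\emph{disturbed} if it carries no proton or two (a Bjerrum defect), or if
it is a retained bond whose arrow has been reversed.

The rearrangement of Table~\ref{tab1} need not disturb any bond. In every
cell direct the links and rungs along the two paths
\[
B_1\to A_3\to A_4\to B_4\to B_3\to A_5\to A_0\to B_0,\qquad
B_1\to B_2\to A_2\to A_1\to B_5\to B_0,
\]
where columns are named modulo (\ref{lattice}). Direct both zigzag bonds of
$B_0$ towards $B_1$. Direct each of the other zigzag chains head to tail,
in such a way that the lost bonds of $A_2A_3$ and $B_2B_3$ point to $A_3$
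and $B_3$. This obeys the ice rules. Now direct the seven new bonds as
\[
A_4\to B_3,\qquad B_5\to A_0\to B_4,\qquad
B_1\to A_1\to B_0,\qquad A_2\to B_2\to A_3 .
\]
Each molecule donates as many new bonds as it donated lost ones, so the
product obeys the ice rules too.

Such configurations are exceptional, and not just for this rearrangement.
Call a molecule \emph{released} if it retains at most one bond, so that
retained bonds no longer fix its orientation. We consider blocks of the two
ices with $N$ molecules each and periodic boundaries, all periods exceeding
a sufficiently large constant.

\medskip\noindent
{\bf Theorem 3.} \emph{There is a constant $\gamma>0$ with the following
property. Fix any correspondence between the blocks that releases at most
$N/12$ molecules. For all but a fraction $e^{-\gamma N}$ of the proton
configurations of ice~\Ih, the product has at least $\gamma N$ disturbed
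bonds, however its protons are placed.}
\medskip

The count in Theorem~1 has no surface terms here, so there are at least
$5N/12$ new bonds. At most $4N/12$ of them touch a released molecule. Let
$vv'$ be one of the others. The molecules $v$ and $v'$ are not bonded in
ice~\Ih, and each loses at most two bonds. We can therefore prescribe
arrows at both, two in and two out, such that all their lost bonds point
outwards. Suppose that a configuration shows this pattern and that no
retained bond at $v$ or $v'$ is disturbed. Then both molecules must donate
to all their new bonds, and $vv'$ carries two protons. The pattern thus
always causes a disturbed bond, and it remains to show that it is frequent.

First we extend the pattern to a finite directed subgraph $\Gamma$ of the
infinite \Ih\ network with equally many arrows entering and leaving each
molecule. This takes four edge-disjoint paths that avoid $v$ and $v'$ and
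lead from the heads of the four outgoing arrows to the tails of the four
incoming ones. If they did not exist, the max-flow min-cut theorem would
give a nonempty set $S$ of other molecules with $\kappa$ bonds to
$\{v,v'\}$ and fewer than $\kappa$ bonds to the rest. Either side of the
cut can serve as $S$. Removing finitely many bonds leaves only one infinite
piece, so we may take $S$ finite. Then $S\cup\{v,v'\}$ has at least three
molecules and fewer than eight outside bonds. This is impossible. By
(\ref{ih}) the bonds split into two families of infinite paths, the zigzag
chains and the chains of alternating links and rungs. Every molecule lies
on one path of each family, and two paths meet at most once. A finite set
of three or more molecules therefore meets at least four paths, and each of
them leaves it twice.

Up to translation there are only finitely many pairs $v,v'$ within any
fixed distance. For a distant pair we use two disjoint subgraphs, one built
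for $v$ and a second neighbor of $v$, and one built likewise for $v'$.
Hence there is an absolute constant $M$ such that $\Gamma$ has at most $M$
bonds, and so at most $M$ molecules, and lies within $M$ steps of
$\{v,v'\}$. It fits into the periodic block, and it meets only a bounded
number of the subgraphs built for other new bonds. We can thus select at
least $\beta N$ of these subgraphs with no molecule in common, where
$\beta>0$ is another absolute constant.

Next we use the standard decomposition of an ice configuration into closed
trails \cite{schrijver}. At every molecule split the four bonds into two
pairs, in one of the three possible ways. This divides the network into
some number $\ell$ of closed trails. Directing each trail gives a proton
configuration, and every configuration arises from exactly $2^N$ pairings.
A uniformly random configuration is therefore obtained by drawing the
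pairings with weight $2^\ell$ and directing the trails by independent fair
coins.

For each selected $\Gamma$ fix pairings at its molecules that match its
incoming with its outgoing arrows. Altering one pairing changes $\ell$ by
at most one. Given the pairings at all other molecules, the fixed ones
therefore occur with probability at least $3^{-M}2^{-M}$. If they occur,
$\Gamma$ is a union of at most $M$ trails, and these receive the required
directions with probability at least $2^{-M}$, independently for different
$\Gamma$. The number of patterns present thus stochastically dominates a
binomial variable with at least $\beta N$ trials and success probability
$p=12^{-M}$. By Chernoff's bound it falls below $\beta pN/2$ with
probability at most $e^{-\beta pN/8}$. Disjoint subgraphs cause different
disturbed bonds, so Theorem~3 holds with $\gamma=\beta p/8$.

Because the exceptions are exponentially rare, the conclusion survives if
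the crystal may choose, in the light of its protons, among $e^{o(N)}$ such
correspondences. This covers the axial ones with a given strain and a given
bound on ${\bf u}$, of which a block of fixed shape has only
$e^{O(N^{2/3})}$.

In summary, turning ice~\Ih\ into ice~XII costs at least $5/24$ of the
hydrogen bonds, and the best axial collapse costs exactly $7/24$. The
mobility postulated in Ref.~\cite{koza2} has two parts. Translational
diffusion is not geometrically necessary. For disordered ice and a
prescribed rearrangement, on the other hand, a finite fraction of the
molecules must be released or must end up with disturbed bonds. This
distinction is consistent both with the direct transitions simulated for
ordered ice \cite{mochizuki} and with the amorphous intermediate observed
for ordinary ice \cite{kohl}.

These results concern the transformation and leave the diffraction analysis
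of Ref.~\cite{koza2} as it stands. They have three limitations. Without the
axial condition we have located the minimum loss only between $5/24$ and
$7/24$. The constant $\gamma$ is far too small to serve as an estimate of
real defect concentrations. Finally, the theorems compare initial and final
states and say nothing about energy barriers. The strain (\ref{strain}) is
large, and we do not claim that the experiments, or the simulations of
Ref.~\cite{mochizuki}, follow Table~\ref{tab1}. The ordered crystal
specified above is a definite starting point for testing whether this
rearrangement can occur under load.

\begin{table}[p]
\caption{An optimal axial correspondence. The molecule $(m,r,t)$ goes to
the site $(i,j,t+w)$. The displacement ${\bf u}=\phi({\bf x})-F{\bf x}$
follows from Eq.~(\ref{strain}) and the true oxygen positions. It is given
along the axes of ice~XII, after removal of the rigid translation
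${\bf u}_0=(0.55,1.20,1.65)$\,\AA.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Column & $(m,r)$ & $(i,j;w)$ & Site & Bonds retained &
${\bf u}-{\bf u}_0$ (\AA) & Length (\AA)\\ \hline
$A_0$ & $(0,0)$ & $(0,0;0)$   & O(1) & 2 & $(-0.20,-1.20,-1.48)$ & 1.92\\
$A_1$ & $(1,0)$ & $(0,2;6)$   & O(1) & 2 & $(-0.43,1.56,0.76)$   & 1.79\\
$A_2$ & $(2,0)$ & $(0,3;9)$   & O(2) & 3 & $(0.05,0.87,1.71)$    & 1.92\\
$A_3$ & $(3,0)$ & $(0,4;8)$   & O(1) & 3 & $(0.95,1.56,0.42)$    & 1.87\\
$A_4$ & $(4,0)$ & $(-1,4;11)$ & O(2) & 3 & $(0.49,-0.08,1.38)$   & 1.46\\
$A_5$ & $(5,0)$ & $(-1,6;11)$ & O(2) & 4 & $(0.26,0.44,0.59)$    & 0.78\\
$B_0$ & $(0,1)$ & $(-1,0;3)$  & O(2) & 3 & $(-0.20,-0.08,1.04)$  & 1.06\\
$B_1$ & $(1,1)$ & $(-1,2;3)$  & O(2) & 3 & $(0.95,0.44,0.93)$    & 1.40\\
$B_2$ & $(2,1)$ & $(-2,3;5)$  & O(2) & 2 & $(0.23,0.87,0.70)$    & 1.14\\
$B_3$ & $(3,1)$ & $(-2,4;6)$  & O(1) & 3 & $(0.26,1.56,1.10)$    & 1.92\\
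$B_4$ & $(4,1)$ & $(-2,5;9)$  & O(2) & 3 & $(-0.64,0.87,1.38)$   & 1.75\\
$B_5$ & $(5,1)$ & $(-4,5;9)$  & O(2) & 3 & $(-1.38,-0.51,1.26)$  & 1.94\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{The 24 bonds of one cell. The height difference in ice~XII is
$\Delta w\pm4$ for the two zigzag bonds of a pair of columns, and
$\Delta w$ for a link or a rung. Images of columns outside the cell follow
from (\ref{lattice}).}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Kind & Columns $(m,r)$ & Images $(i,j;w)$ & Retained & Lost\\ \hline
zigzag & $(0,0),\ (1,0)$ & $(0,0;0),\ (0,2;6)$     & 0 & 2\\
       & $(2,0),\ (3,0)$ & $(0,3;9),\ (0,4;8)$     & 1 & 1\\
       & $(4,0),\ (5,0)$ & $(-1,4;11),\ (-1,6;11)$ & 2 & 0\\
       & $(0,1),\ (1,1)$ & $(-1,0;3),\ (-1,2;3)$   & 2 & 0\\
       & $(2,1),\ (3,1)$ & $(-2,3;5),\ (-2,4;6)$   & 1 & 1\\
       & $(4,1),\ (5,1)$ & $(-2,5;9),\ (-4,5;9)$   & 2 & 0\\ \hline
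link   & $(1,0),\ (2,0)$ & $(0,2;6),\ (0,3;9)$     & 1 & 0\\
       & $(3,0),\ (4,0)$ & $(0,4;8),\ (-1,4;11)$   & 1 & 0\\
       & $(5,0),\ (6,0)$ & $(-1,6;11),\ (-2,6;8)$  & 1 & 0\\
       & $(1,1),\ (2,1)$ & $(-1,2;3),\ (-2,3;5)$   & 0 & 1\\
       & $(3,1),\ (4,1)$ & $(-2,4;6),\ (-2,5;9)$   & 1 & 0\\
       & $(5,1),\ (6,1)$ & $(-4,5;9),\ (-3,6;11)$  & 0 & 1\\ \hline
rung   & $(0,0),\ (0,1)$ & $(0,0;0),\ (-1,0;3)$    & 1 & 0\\
       & $(2,0),\ (2,1)$ & $(0,3;9),\ (-2,3;5)$    & 1 & 0\\
       & $(4,0),\ (4,1)$ & $(-1,4;11),\ (-2,5;9)$  & 0 & 1\\
       & $(1,1),\ (1,2)$ & $(-1,2;3),\ (-2,2;0)$   & 1 & 0\\
       & $(3,1),\ (3,2)$ & $(-2,4;6),\ (-3,4;3)$   & 1 & 0\\
       & $(5,1),\ (5,2)$ & $(-4,5;9),\ (-4,6;6)$   & 1 & 0\\ \hline
total  & & & 17 & 7\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{lobban} C. Lobban, J.L. Finney and W.F. Kuhs,
{\it Nature}, {\bf 391}, 268, (1998).

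\bibitem{okeeffe} M. O'Keeffe, {\it Nature}, {\bf 392}, 879, (1998).

\bibitem{koza1} M. Koza, H. Schober, A. T\"olle, F. Fujara and T. Hansen,
{\it Nature}, {\bf 397}, 660, (1999).

\bibitem{koza2} M.M. Koza, H. Schober, T. Hansen, A. T\"olle and F. Fujara,
{\it Phys. Rev. Lett.}, {\bf 84}, 4112, (2000); arXiv:cond-mat/0002224.

\bibitem{tse} J.S. Tse et al., {\it Nature}, {\bf 400}, 647, (1999).

\bibitem{kohl} I. Kohl, E. Mayer and A. Hallbrucker,
{\it Phys. Chem. Chem. Phys.}, {\bf 3}, 602, (2001).

\bibitem{loerting} T. Loerting, I. Kohl, C. Salzmann, E. Mayer and
A. Hallbrucker, {\it J. Chem. Phys.}, {\bf 116}, 3171, (2002).

\bibitem{mochizuki} K. Mochizuki, {\it Low Temperature Science},
{\bf 84}, 139, (2026); doi:10.14943/lowtemsci.84.139.

\bibitem{engelhardt} H. Engelhardt and B. Kamb,
{\it J. Chem. Phys.}, {\bf 75}, 5887, (1981).

\bibitem{shephard} J.J. Shephard, S. Ling, G.C. Sosso, A. Michaelides,
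B. Slater and C.G. Salzmann, {\it J. Phys. Chem. Lett.}, {\bf 8}, 1645,
(2017); arXiv:1701.05398.

\bibitem{salzmann} C.G. Salzmann, {\it J. Chem. Phys.}, {\bf 150}, 060901,
(2019); arXiv:1812.04333.

\bibitem{stevanovic} V. Stevanovi\'c et al., {\it Phys. Rev. Materials},
{\bf 2}, 033802, (2018); arXiv:1710.08493.

\bibitem{blatov} V.A. Blatov et al., {\it Sci. Rep.}, {\bf 9}, 6007, (2019).

\bibitem{schwalbe} D. Schwalbe-Koda, Z. Jensen, E. Olivetti and
R. G\'omez-Bombarelli, {\it Nature Materials}, {\bf 18}, 1177, (2019).

\bibitem{herrero} C.P. Herrero and R. Ram\'{\i}rez,
{\it J. Chem. Phys.}, {\bf 140}, 234502, (2014); arXiv:1406.5929.

\bibitem{straessle} Th. Str\"assle, A.M. Saitta, S. Klotz and M. Braden,
{\it Phys. Rev. Lett.}, {\bf 93}, 225901, (2004).

\bibitem{schrijver} A. Schrijver, {\it Combinatorica}, {\bf 3}, 375, (1983).

\end{thebibliography}
\end{document}
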